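\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Ordo}{\mathrm{O}}
\newcommand{\ordo}{\mathrm{o}}
\newcommand{\Jop}{\mathbf{J}}
\newcommand{\Eop}{\mathbf{E}}
\newcommand{\Kop}{\mathbf{K}}
\newcommand{\Top}{\mathbf{T}}
\newcommand{\Mop}{\mathbf{M}}
\newcommand{\Iop}{\mathbf{I}}
\newcommand{\calZ}{\mathscr{Z}}
\newcommand{\calH}{\mathscr{H}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calA}{\mathscr{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mean}{mean}
\renewcommand{\hat}{\widehat}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
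\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[Irregular lattice-crosses and the Klein-Gordon equation]
{Irregular lattice-crosses and the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenmalm and Montes-Rodr\'{\i}guez (2011) showed that for $A=\alpha\Z$ and
$B=\beta\Z$, the functions
\[
\e^{\imag\pi at},\quad \e^{\imag\pi b/t},\qquad a\in A,\ b\in B,
\]
span a weak-star dense subspace of $L^\infty(\R)$ exactly when
$\alpha\beta\le1$. This is a uniqueness theorem for the Klein-Gordon equation
on a lattice-cross, and they asked what becomes of it when the points are
allowed to fluctuate. We find that the answer depends on arithmetic, and not
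on density alone. If the points of a subcritical lattice-cross undergo small
independent displacements, with one law for each arm, then uniqueness
survives if and only if both laws have an atom. If instead the spacings are
drawn at random from a finite list of short lengths, uniqueness holds if and
only if the lengths are commensurable. For arbitrary discrete $A$ and $B$,
uniqueness forces the Sidon constant of $A\cap[-R,R]$ to grow at least like
$R^{1/4}$, and this exponent is sharp. In particular, an arbitrarily small
perturbation of one arm destroys uniqueness, however dense the cross is.
For randomly displaced crosses, a logarithmic moment condition on the
solution restores uniqueness, and at high density the critical power of the
logarithm tends to $1/4$.
\end{abstract}

\maketitle

\section{Overview}

A solution of the Klein-Gordon equation with an integrable spectral density is
determined by its values on a lattice-cross of at least critical density. We
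study what remains of this when the points are not equally spaced. The problem,
the earlier work, and the results are presented in Section \ref{sec:results}.
The proofs come afterwards, following some preparation in Section
\ref{sec:prep}.

Nonuniqueness is the subject of Section \ref{sec:nonuniq}. Data on one arm of
the cross can be reproduced by a density which lives far out on the hyperbola.
On the other arm, such a density leaves a chirp of small amplitude. Unless that
arm has enough additive structure, the chirp can be cancelled at a negligible
cost in $L^1$, and the two arms decouple.

For uniqueness we need two hyperbolic Fourier expansions, both built in Section
\ref{sec:expansions}. The first uses the irregular nodes, but converges only in
a Sobolev space of low order, which is not enough to test against $L^1$. The
second uses periodic measures in place of the nodes, and can be summed in the
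weak-star sense. In Section \ref{sec:random} we apply the second expansion to
the remainder of the first. The resulting error is a random Fourier series,
which turns out to be uniformly small.

\section{Some notation}

We put $e_x(t)=\e^{\imag\pi xt}$ and
$\langle\varphi,h\rangle=\int_\R\varphi h\,\diff t$. The Fourier transform is
$\hat\varphi(x)=\langle\varphi,e_x\rangle$. We also use
$\tilde h(x)=\frac12\hat h(-x)$ and its inverse
$F[\gamma]=\int e_x\,\diff\gamma(x)$, understood in the sense of tempered
distributions, so that $F[\tilde h]=h$. The inversion $t\mapsto1/t$ acts by
\[
h^\dagger(t)=h(1/t),\qquad \Jop\varphi(t)=t^{-2}\varphi(1/t).
\]
Thus $\Jop$ is an isometric involution of $L^1=L^1(\R)$, and
$\langle\varphi,h^\dagger\rangle=\langle\Jop\varphi,h\rangle$. We write $L^1_0$
for the functions of integral zero, $I$ for the interval $[-1,1]$, and $H^s$
for the Sobolev space with norm $\|(1+|x|)^s\tilde h\|_2$. A subset of $\R$ is
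\emph{discrete} if it has finitely many points in each bounded interval. A
discrete set is \emph{$\ell$-dense} if it meets every closed interval of length
$\ell$. The letter $C$ stands for constants that may change from line to line.

\section{Irregular lattice-crosses}
\label{sec:results}

\subsection{The uniqueness problem: general considerations}

For $\varphi\in L^1$, the function
\[
U[\varphi](x,y)=\int_\R\e^{\imag\pi(xt+y/t)}\varphi(t)\,\diff t
\]
solves the Klein-Gordon equation $u''_{xy}+\pi^2u=0$. Its restrictions to the
two axes are $\hat\varphi$ and $\hat{\Jop\varphi}$. Given discrete sets $A$ and
$B$, which we call the \emph{arms}, we put
\[
\calZ(A)=\{\varphi\in L^1:\ \hat\varphi|_A=0\},\qquad
\calZ(A,B)=\calZ(A)\cap\Jop\calZ(B).
\]
So $\varphi\in\calZ(A,B)$ means that $U[\varphi]$ vanishes on the cross
$(A\times\{0\})\cup(\{0\}\times B)$.

\begin{defn}
We call $(A,B)$ a \emph{uniqueness cross} if $\calZ(A,B)=\{0\}$.
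\end{defn}

In the language of \cite{HM11}, the hyperbola and the cross then form a
Heisenberg uniqueness pair. Equivalently, the functions $e_a$ and
$e_b^\dagger$, with $a\in A$ and $b\in B$, span a weak-star dense subspace of
$L^\infty(\R)$. A dilation of $\varphi$ turns $(A,B)$ into $(cA,c^{-1}B)$, so we
may always rescale in this way.

The theorem of Hedenmalm and Montes-Rodr\'{\i}guez \cite{HM11} says that
$(\alpha\Z,\beta\Z)$ is a uniqueness cross if and only if $\alpha\beta\le1$.
Problem (a) in Section 7 of their paper has two parts. The first concerns
translated arms, and has been settled; see \cite{GR}, \cite{HM24}, \cite{RR}.
The second asks what happens when the lattice-cross is less regular. This is
the question we take up.

\begin{rem}
\label{rem:earlier}
Ramos and Stoller \cite{RS} treated rapidly decaying perturbations, for a
class of smooth densities. The closest earlier work is that of Radchenko and
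Ramos \cite[Theorem 2]{RR}, which builds on ideas of Kulikov, Nazarov, and
Sodin \cite{KNS}. For uniformly separated arms they prove two things. If the
infima of the gaps in $A$ and $B$ have product $>1$, then
$\calZ(A,B)\ne\{0\}$. If the suprema of the gaps have product $<1$, then
uniqueness holds for densities $\varphi$ that belong to $L^2$; there is also a
weighted version when the product equals $1$. These positive results all change
the class of solutions. We keep the class $L^1$ in which the problem was posed.
\end{rem}

\subsection{Crosses with random fluctuations}

There are two natural ways to let a lattice fluctuate: we can move the points,
or vary the spacings. For the first, fix $\alpha,\beta,d>0$, let
$\xi_n,\eta_n$, $n\in\Z$, be independent random variables with values in
$[0,d]$, and put
\begin{equation}
\label{eq:displaced}
A=\{\alpha(n+\xi_n):\ n\in\Z\},\qquad B=\{\beta(n+\eta_n):\ n\in\Z\}.
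\end{equation}

\begin{thm}
\label{thm:displ}
{\rm(random displacements)}
Suppose that in \eqref{eq:displaced}, the $\xi_n$ have a common law, and so do
the $\eta_n$.

\noindent{\rm(a)} If one of the two laws has no atom, then almost surely
$\calZ(A,B)$ is infinite-dimensional, whatever the values of $\alpha,\beta,d$.

\noindent{\rm(b)} If both laws have an atom, and $\alpha\beta(1+d)^2<1$, then
almost surely $(A,B)$ is a uniqueness cross.
\end{thm}

Part (a) is proved in Subsection \ref{subsec:sidon}, and part (b) in Subsection
\ref{subsec:displ}. The atoms in (b) may have arbitrarily small mass. Together
with the first result quoted in Remark \ref{rem:earlier}, the theorem decides
the problem for small random displacements of any noncritical lattice-cross.

\begin{cor}
Let $\alpha\beta\ne1$, and let $d$ be small enough in terms of $\alpha\beta$.
In the setting of Theorem \ref{thm:displ}, $(A,B)$ is a uniqueness cross with
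probability $1$ if $\alpha\beta<1$ and both laws have an atom, and with
probability $0$ otherwise.
\end{cor}

For the second model, let $A=\{a_n\}_{n\in\Z}$ and $B=\{b_n\}_{n\in\Z}$, with
$a_0=b_0=0$, and suppose that all the spacings are independent. The spacings
$a_{n+1}-a_n$ have a common law on $]0,\alpha]$, and the spacings $b_{n+1}-b_n$
have a common law on $]0,\beta]$. A law is \emph{arithmetic} if it is carried by
$\omega\Z$ for some $\omega>0$.

\begin{thm}
\label{thm:spacings}
{\rm(random spacings)}
Suppose that each of the two spacing laws has at most finitely many atoms.

\noindent{\rm(a)} If one of the laws is not arithmetic, then almost surely
$\calZ(A,B)$ is infinite-dimensional, whatever the values of $\alpha,\beta$.

\noindent{\rm(b)} If both laws are arithmetic, and $\alpha\beta<1$, then almost
surely $(A,B)$ is a uniqueness cross.
\end{thm}

For part (a), see Subsection \ref{subsec:incomm}, and for part (b), see
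Subsection \ref{subsec:renewal}.

\begin{example}
Fix $0<\alpha'<\alpha<1$, and on both arms, toss a coin to decide whether each
spacing is $\alpha$ or $\alpha'$. Almost surely, we get a uniqueness cross if
and only if $\alpha'/\alpha$ is rational.
\end{example}

\begin{rem}
In both theorems, the density hypothesis of part (b) is the gap condition of
Remark \ref{rem:earlier}, and we do not claim that it is optimal for a fixed
law. In particular, Theorem \ref{thm:displ} does not decide the critical case
$\alpha\beta=1$ when both laws have atoms.
\end{rem}

\subsection{An arithmetic condition on every uniqueness cross}

For a discrete set $A$, let $S(A,R)$ be the \emph{Sidon constant} of
$A\cap[-R,R]$, that is, the least number such that
\[
\sum_{a\in A,\,|a|\le R}|c_a|\le S(A,R)\,
\Big\|\sum_{a\in A,\,|a|\le R}c_a\,e_a\Big\|_\infty
\]
for all complex $c_a$. It has the order $R^{1/2}$ when $A$ is a lattice, and it
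is at most $1$ when $A$ is linearly independent over $\Q$. We say that the arms
$A$ and $B$ are \emph{decoupled} if for any $\varphi_1,\varphi_2\in L^1$ with
the same integral, there is a $\varphi\in L^1$ such that
\[
U[\varphi]=U[\varphi_1]\ \text{ on }A\times\{0\},\qquad
U[\varphi]=U[\varphi_2]\ \text{ on }\{0\}\times B.
\]

\begin{thm}
\label{thm:sidon}
Suppose that $A$ is discrete, and that
\[
\liminf_{R\to+\infty}R^{-1/4}S(A,R)=0.
\]
Then for every discrete set $B$, the arms are decoupled and $\calZ(A,B)$ is
infinite-dimensional.
\end{thm}

We prove this in Subsection \ref{subsec:sidon}. No bound on the density of $A$
or $B$ is assumed. Since points can be made rationally independent one at a
time, we obtain the following.

\begin{cor}
Let $(A,B)$ be any cross with discrete arms, where $A=\{a_n\}_n$, and let
$\epsilon_n>0$. Then we can move each $a_n$ by less than $\epsilon_n$ so that the
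new cross is not a uniqueness cross.
\end{cor}

For instance, if $\alpha$ and $\epsilon$ are positive rationals, the points
$\alpha n+\epsilon\,\e^{-|3n+1|}$ do not form an arm of any uniqueness cross,
because $\e$ is transcendental. In particular, the $L^2$ hypothesis in Remark
\ref{rem:earlier} cannot be removed. The exponent in Theorem \ref{thm:sidon} is
best possible.

\begin{thm}
\label{thm:sharp}
For each $\epsilon>0$, there is a uniqueness cross with uniformly separated arms
such that $S(A,R)+S(B,R)=\Ordo(R^{1/4+\epsilon})$ as $R\to+\infty$.
\end{thm}

The construction can be found in Subsection \ref{subsec:displ}.

\begin{rem}
There are two related phenomena in the literature. Olevskii and Ulanovskii
\cite{OU} found that periodic spectral gaps allow for uniformly discrete
uniqueness sets, while random spectral gaps lead to free interpolation.
Bondarenko and Seip \cite{BS} showed that Fourier uniqueness on the nodes
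$\sqrt n$, and on denser ones, fails for integrable functions of low
regularity.
\end{rem}

\subsection{Uniqueness under a logarithmic moment condition}

For $\kappa\ge0$, let $L^1_\kappa$ consist of the functions with
\[
\|\varphi\|_{L^1_\kappa}=\int_\R|\varphi(t)|\,
\log^\kappa\big(\e+|t|+|t|^{-1}\big)\,\diff t<+\infty.
\]
This asks for a moment of order $\kappa$ in the rapidity $\log|t|$, and imposes
no local regularity. The next theorem measures how narrowly uniqueness fails in
Theorem \ref{thm:displ}(a).

\begin{thm}
\label{thm:moment}
There is a function $\kappa:\,]0,1[\,\to\,]\frac14,\frac12[$, with
$\kappa(\ell)\to\frac14$ as $\ell\to0^+$, such that the following holds in the
setting of Theorem \ref{thm:displ}.

\noindent{\rm(a)} If $\ell=(1+d)\sqrt{\alpha\beta}<1$, then for any two laws,
$\calZ(A,B)\cap L^1_{\kappa(\ell)}=\{0\}$ almost surely.

\noindent{\rm(b)} If both laws have bounded densities and $0\le\kappa<\frac14$,
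then $\calZ(A,B)\cap L^1_\kappa\ne\{0\}$ almost surely, whatever the values of
$\alpha,\beta,d$.
\end{thm}

Part (a) is obtained in Subsection \ref{subsec:displ}, and part (b) in
Subsection \ref{subsec:moment}.

\subsection{Nonharmonic hyperbolic Fourier series}

The positive results rest on a counterpart, for irregular frequencies, of the
hyperbolic Fourier series of \cite{HM24}. A function $h$ on $\R$ is determined
by its two \emph{components} $h_0=1_Ih$ and $h_1=1_Ih^\dagger$. For
$0\le s<\frac14$, we define a space $\calH^s$ of functions and a space $\calM^s$
of locally finite complex measures by the norms
\[
\|h\|_{\calH^s}^2=\|h_0\|_{H^s}^2+\|h_1\|_{H^s}^2,\qquad
\|\gamma\|_{\calM^s}^2=\sum_{k\in\Z}(1+|k|)^{2s}\,|\gamma|\big([k,k+1[\big)^2.
\]

\begin{thm}
\label{thm:expansion}
There is a function $s:\,]0,1[\,\to\,]0,\frac14[$, with $s(\ell)\to\frac14$ as
$\ell\to0^+$, with the following property. If $A_0,A_1$ are $\ell$-dense and
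$s=s(\ell)$, then every $h\in\calH^s$ has an expansion
\[
h(t)=\sum_{a\in A_0}\gamma_0(\{a\})\,\e^{\imag\pi at}
+\sum_{b\in A_1}\gamma_1(\{b\})\,\e^{\imag\pi b/t},
\]
which converges in $\calH^s$. Here $\gamma_i$ is a measure on $A_i$ with
$\|\gamma_i\|_{\calM^s}\le C\|h\|_{\calH^s}$, and $C$ depends only on $\ell$.
\end{thm}

This is proved in Subsection \ref{subsec:wirtinger}. The statement with $s=0$ is
essentially dual to the sampling inequality \cite[Theorem 3]{RR}. The gain of
smoothness is what we will need.

\section{Preparatory work}
\label{sec:prep}

\subsection{Almost periodicity and oscillatory integrals}

We use two classical facts; see \cite[Chapter VI]{Katz}. The first is
Kronecker's theorem: any homomorphism from $\R$ to the unit circle, continuous
or not, can be approximated on a finite set by the functions
$x\mapsto\e^{\imag\pi xt}$, $t\in\R$. The second is the existence of
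Bochner-Fej\'er kernels: if $\Gamma\subset\R$ is a vector space over $\Q$, there
is a trigonometric polynomial
$K=\sum_{\lambda\in\Gamma}k_\lambda e_{-\lambda}\ge0$ with $k_0=1$ whose
coefficients are as close to $1$ as we wish on a given finite subset of
$\Gamma$.

We also use van der Corput's tests \cite[Chapter VIII]{Stein}. The integral of
$\e^{\imag\phi}$ over an interval is $\Ordo(1/D)$ if $\phi'$ is monotone and
$|\phi'|\ge D$, and it is $\Ordo(D^{-1/2})$ if $|\phi''|\ge D$. The same holds
with a fixed amplitude of bounded variation. From now on, $W$ is a fixed smooth
probability density with support in $]1,2[$.

\begin{lem}
\label{lem:osc}
For real $X,Y$, we have
\[
\Big|\int_\R W(v)\,\e^{\imag\pi(X/v-Yv)}\,\diff v\Big|\le C(|X|+|Y|)^{-1/2}.
\]
\end{lem}

\begin{proof}
If $|X|\le|Y|/2$, the derivative of $X/v-Yv$ is monotone on $[1,2]$ and has
modulus at least $|Y|/2$, so the integral is at most $\min\{1,C/|Y|\}$.
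Otherwise we use that the second derivative has modulus at least $|X|/4$.
\end{proof}

\subsection{Random trigonometric polynomials}

We put
\[
\|Y\|_{(\kappa)}=\sup_{t\in\R}\frac{|Y(t)|}{\log^\kappa(\e+|t|)}.
\]
The following is a version of the Salem-Zygmund inequality \cite{KahRandom}.

\begin{lem}
\label{lem:SZ}
Let $R\ge2$ and $\sigma>0$. Let $Y=\sum_nZ_ne_{x_n}$ be a finite sum with random
coefficients, such that $|x_n|\le C_0R$, $\sum_n|Z_n|\le C_0\sigma R^{1/2}$, and
\[
\Prob(|Y(t)|>\lambda\sigma)\le C_0\exp(-\lambda^2/C_0),\qquad
t\in\R,\ \lambda>0.
\]
Then, for $T\ge2$ and $0<\kappa<\frac12$,
\[
\Ex\sup_{|t|\le T}|Y(t)|^2\le C\sigma^2\log(RT),\qquad
\Ex\|Y\|_{(\kappa)}^2\le C\sigma^2R^{1-2\kappa},
\]
where $C$ depends only on $C_0$ and $\kappa$.
\end{lem}

\begin{proof}
Since $|Y'|\le C\sigma R^{3/2}$, the supremum over $[-T,T]$ exceeds the maximum
over a net of mesh $R^{-3/2}$ by at most $C\sigma$. A union bound over the net
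gives the first estimate. For the second, we use the first with $T=\exp(2^j)$,
$1\le2^j\le R$, and the bound $|Y|\le C_0\sigma R^{1/2}$ for larger $|t|$. This
gives
\[
\Ex\|Y\|_{(\kappa)}^2\le C\sigma^2\Big(R^{1-2\kappa}
+\sum_{1\le2^j\le R}2^{-2\kappa j}(2^j+\log R)\Big)\le C\sigma^2R^{1-2\kappa}.
\qedhere
\]
\end{proof}

\subsection{Estimates in Sobolev spaces}

Multiplication by $1_I$ is bounded on $H^s$ for $0\le s<\frac12$. So $\calH^s$ is
a complemented subspace of $H^s\oplus H^s$, with a projection that does not
depend on $s$, and we may interpolate between the spaces $\calH^s$. For a
function $c$ on $\R$, we write
\[
[c]_s^2=\sum_{k\in\Z}(1+|k|)^{2s}\sup_{k\le x<k+1}|c(x)|^2.
\]

\begin{lem}
\label{lem:synthesis}
Let $0\le s<\frac14$.

\noindent{\rm(a)} If $h\in H^s$ vanishes off $I$, then
$[\tilde h]_s\le C\|h\|_{H^s}$, with an absolute constant.

\noindent{\rm(b)} If $\gamma\in\calM^s$, then $F[\gamma]$ is locally in $L^2$, and
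$\|F[\gamma]\|_{\calH^s}=\|F[\gamma]^\dagger\|_{\calH^s}
\le C_s\|\gamma\|_{\calM^s}$.
\end{lem}

\begin{proof}
Fix $\chi_1\in C_c^\infty(\R)$ with $\chi_1=1$ on $I$. Part (a) follows from
$\tilde h=\tilde\chi_1*\tilde h$, the rapid decay of $\tilde\chi_1$, and Young's
inequality. As for (b), the functions $u_j=\chi_1(\cdot-j)F[\gamma]$ have
$|\tilde u_j|\le|\tilde\chi_1|*|\gamma|$. In the same way, we get
$\|u_j\|_{H^s}\le C\|\gamma\|_{\calM^s}$, uniformly in $j\in\Z$. This takes care
of the component $1_IF[\gamma]=1_Iu_0$.

Next, choose a smooth $\chi$ with support in $[-\frac23,\frac23]$ whose integer
translates add up to $1$. On $I$ we have
\[
F[\gamma]^\dagger=\sum_{j\ne0}\big(\chi(\cdot-j)\,u_j\big)^\dagger.
\]
The terms have bounded overlap. Moreover,
$\|v^\dagger\|_2=\|t^{-1}v\|_2$ and $\|(v^\dagger)'\|_2=\|tv'\|_2$. Hence, for
arbitrary functions $u_j$, the estimate
\[
\Big\|\sum_{j\ne0}\big(\chi(\cdot-j)\,u_j\big)^\dagger\Big\|_{H^s}^2
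\le C\sum_{j\ne0}|j|^{4s-2}\|u_j\|_{H^s}^2
\]
holds for $s=0$ and $s=1$, and by interpolation for $0\le s\le1$. The series
$\sum|j|^{4s-2}$ converges when $s<\frac14$, and (b) follows.
\end{proof}

\section{Nonuniqueness}
\label{sec:nonuniq}

\subsection{A criterion for the decoupling of the arms}

Distances are taken in $L^1$.

\begin{prop}
\label{prop:criterion}
Let $A$ and $B$ be discrete sets which contain $0$, and let $\Gamma\ne\{0\}$ be a
vector space over $\Q$ with $B\subset\Gamma\subset\R$. Suppose that for every
finite $\Sigma\subset\Gamma\setminus\{0\}$ and every $\epsilon>0$, there is a
smooth probability density $V$ with
\begin{equation}
\label{eq:criterion}
\|V'\|_1<\epsilon,\qquad
\dist\big(\Jop(Ve_{-\lambda}),\calZ(A)\big)<\epsilon\quad
\text{for all }\lambda\in\Sigma.
\end{equation}
Then the arms are decoupled, and $\calZ(A,B)$ is infinite-dimensional.
\end{prop}

\begin{proof}
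We first show that
\begin{equation}
\label{eq:sum}
\calZ(A)+\Jop\calZ(B)=L^1_0.
\end{equation}
Both summands are closed subspaces of $L^1_0$, since $0\in A\cap B$. Consider a
nonzero $\varphi\in L^1_0$ such that $\psi=\Jop\varphi$ has a compactly supported
Fourier transform. Such functions are dense in $L^1_0$. With a Bochner-Fej\'er
kernel $K$, we form the trigonometric polynomial
\[
P=K*\psi+\sum_{b\in B}(1-k_b)\,\hat\psi(b)\,e_{-b}
=\sum_{\lambda\in\Gamma}p_\lambda\,e_{-\lambda}.
\]
Then $p_b=\hat\psi(b)$ for all $b\in B$. In particular $p_0=0$, so the finite set
$\Sigma=\{\lambda:p_\lambda\ne0\}$ lies in $\Gamma\setminus\{0\}$. The mean value
of $|K*\psi|$ is at most $\|\psi\|_1$, so we can choose $K$ such that
$\mean|P|<2\|\psi\|_1$.

Take a Schwartz function $\rho$ with $\hat\rho(0)=1$, where the support of
$\hat\rho$ is so small that $\hat\rho(b-\lambda)=0$ whenever $b\in B$,
$\lambda\in\Sigma$, and $b\ne\lambda$. With $V$ as in \eqref{eq:criterion}, put
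$\psi_*=(V*\rho)P$. Then $\hat\psi_*(b)=p_b$ for $b\in B$, so that
\[
z'=\Jop(\psi-\psi_*)\in\Jop\calZ(B).
\]
We now let $\epsilon\to0$, with $P$ and $\rho$ fixed. Then
$\|\psi_*-VP\|_1=\Ordo(\epsilon)$. Also, $\int V|P|\to\mean|P|$. Indeed,
averaging the translates of $V$ over an interval $[0,L]$ changes $V$ by at most
$L\epsilon$ in norm, while the averages of $|P|$ over long intervals tend to
$\mean|P|$ uniformly. So for small $\epsilon$, we have
$\|z'\|_1\le3\|\varphi\|_1$, and by \eqref{eq:criterion}, the function
$\varphi-z'=\Jop\psi_*$ is within $\Ordo(\epsilon)$ of $\calZ(A)$.

By density, every $\varphi\in L^1_0$ admits $z\in\calZ(A)$ and
$z'\in\Jop\calZ(B)$ of norm at most $6\|\varphi\|_1$, with
$\|\varphi-z-z'\|_1\le\frac12\|\varphi\|_1$. Iteration gives \eqref{eq:sum}.

If $\varphi_1-\varphi_2=z+z'$ as in \eqref{eq:sum}, then
$\varphi=\varphi_1-z=\varphi_2+z'$ shows that the arms are decoupled. Finally,
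let $Y\subset\Gamma\setminus B$ be finite, and pick $\psi\in\calZ(B)$ with
prescribed values of $\hat\psi$ on $Y$. By \eqref{eq:sum} for the set $B\cup Y$,
we have $\Jop\psi=z+z'$ with $z\in\calZ(A)$ and $z'\in\Jop\calZ(B\cup Y)$. Then
$z\in\calZ(A,B)$, and $\hat{\Jop z}=\hat\psi$ on $Y$. So the dimension of
$\calZ(A,B)$ is at least $\#Y$, which is arbitrary.
\end{proof}

\subsection{Arms with small Sidon constants}
\label{subsec:sidon}

\begin{proof}[Proof of Theorem \ref{thm:sidon}]
If we add the origin to $A$, the Sidon constant becomes at most $2S(A,R)+1$. So
we may assume that $0\in A\cap B$. We verify \eqref{eq:criterion}, with
$\Gamma=\R$, using $V(t)=T^{-1}W(t/T)$ for large $T$. For $\lambda\in\Sigma$, put
$\phi=\Jop(Ve_{-\lambda})$. Lemma \ref{lem:osc} and a change of variables give
\[
\|\hat\phi\|_\infty\le CT^{-1/2},\qquad
\|\phi'\|_1=\|(t^2Ve_{-\lambda})'\|_1\le CT^2,
\]
where $C$ depends on $\Sigma$. By duality, the definition of $S(A,R)$ yields an
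$\eta\in L^1$ with $\hat\eta=\hat\phi$ on $A\cap[-R,R]$ and
$\|\eta\|_1\le2S(A,R)\|\hat\phi\|_\infty$. Fix a Schwartz function $\rho$ with
$\hat\rho(0)=1$ and $\hat\rho=0$ off $I$, and put $\rho_R(t)=R\rho(Rt)$. Then
$(\phi-\eta)*\rho_R\in\calZ(A)$, and so
\[
\dist(\phi,\calZ(A))\le\|\phi-\phi*\rho_R\|_1+\|\eta*\rho_R\|_1
\le C\big(T^2/R+S(A,R)\,T^{-1/2}\big).
\]
We choose $T=(\tau R)^{1/2}$, which gives the bound
$C(\tau+\tau^{-1/4}R^{-1/4}S(A,R))$. It is less than $\epsilon$ if we first take
$\tau$ small, and then let $R\to+\infty$ along a suitable sequence. Since
$\|V'\|_1=\Ordo(1/T)$, Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:displ}{\rm(a)}]
The involution $\Jop$ interchanges the arms, so we may assume that the law of
$\xi_n$ has no atom. Each nontrivial rational relation among the points of $A$
then has probability zero. By Kronecker's theorem, $S(A,R)\le1$ for all $R$
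almost surely, and we apply Theorem \ref{thm:sidon}.
\end{proof}

\subsection{Spacings that are not arithmetic}
\label{subsec:incomm}

\begin{proof}[Proof of Theorem \ref{thm:spacings}{\rm(a)}]
We may assume that the spacing law of $A$ is not arithmetic.

Suppose first that it has a continuous part. Call a spacing \emph{free} if its
value is not an atom. Almost surely, the free spacings are linearly independent
over $\Q$ modulo the rational span of the atoms. They cut $A$ into blocks, and
almost surely, the blocks which meet $[-R,R]$ have $\Ordo(\log R)$ points each.
Split a polynomial $P=\sum c_ae_a$ as $\sum_\nu P_\nu$, according to the blocks.
There is a homomorphism from $\R$ to the circle which is $1$ at the atoms and
takes any prescribed values at the free spacings. Kronecker's theorem therefore
gives $\sum_\nu|P_\nu(t)|\le\|P\|_\infty$ for every $t$. We take mean values, and
note that $\mean|P_\nu|$ dominates each coefficient of $P_\nu$. It follows that
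$S(A,R)=\Ordo(\log R)$, and Theorem \ref{thm:sidon} applies.

In the remaining case, a spacing $X$ of $A$ takes finitely many values
$x_1,\ldots,x_m$, two of which have an irrational ratio. We condition on $B$, and
let $\Gamma$ be its rational span. As $\Gamma$ is countable, it is enough to fix
$\Sigma$ and $0<\epsilon<1$, and to obtain \eqref{eq:criterion} almost surely,
with $\epsilon$ replaced by $C\epsilon$ for an absolute constant $C$.

\medskip
\noindent{\sc Step I}: \emph{Reduction to a Gaussian chirp}. Fix $Q>0$ with
$|\lambda|Q\ge\epsilon^{-2}$ for $\lambda\in\Sigma$. For large $T$, put
\[
N=(QT)^{1/2},\quad L=T^2/N,\quad \varsigma=N/T,\qquad
V(t)=N^{-1}\exp\big(-\pi(t-T)^2/N^2\big).
\]
Then $\|V'\|_1=2/N$. For $\lambda\in\Sigma$ and $\phi=\Jop(Ve_{-\lambda})$, we
calculate that
\[
\frac{\e^{\imag\pi\lambda(T+Nu)}}{L}\,\phi\Big(\frac1T-\frac uL\Big)
=\frac1{(1-\varsigma u)^{2}}\exp\Big(-\frac{\pi u^2}{(1-\varsigma u)^2}
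-\frac{\imag\pi\lambda Qu^2}{1-\varsigma u}\Big).
\]
As $T\to+\infty$, this tends to $\exp(-\pi(1+\imag\lambda Q)u^2)$ pointwise. The
convergence also holds in $L^1$, since all these functions have norm $1$. The
Fourier transform of the limit is $G_1$, where
\[
G_k(v)=(1+\imag\lambda Q)^{-1/2}\e^{-bv^2+\imag k\vartheta(v)},\qquad
b=\frac{\pi}{4(1+\lambda^2Q^2)},\quad \vartheta(v)=b\lambda Qv^2.
\]
We use the Wiener norm $\|\hat\varphi\|_\calA=\|\varphi\|_1$. It is
submultiplicative, and it is invariant under affine changes of variable and
under multiplication by the functions $e_\tau$. A Gaussian integral gives
$\|G_k\|_\calA^4=(1+k^2\lambda^2Q^2)/(1+\lambda^2Q^2)$, whence
\begin{equation}
\label{eq:Gk}
\|G_0\|_\calA\le\epsilon,\qquad \|G_k\|_\calA\le(1+|k|)^{1/2},\quad k\in\Z.
\end{equation}
The function $\Delta(v)=(1-|v|/D)_+$ has Wiener norm $1$. We fix $D$ so large
that $\|G_1-\Delta G_1\|_\calA\le\epsilon$ for each $\lambda\in\Sigma$. With
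$v(x)=(x+\lambda T^2)/L$, we conclude that for large $T$,
\begin{equation}
\label{eq:chirp}
\big\|\hat\phi-\e^{-\imag\pi\lambda T}e_{1/T}\cdot(\Delta G_1)\circ v\big\|_\calA
\le2\epsilon.
\end{equation}

\medskip
\noindent{\sc Step II}: \emph{Cancelling the chirp}. Call $T$ \emph{good} if for
each $\lambda\in\Sigma$ there are reals $\tau,y_0$ such that
\begin{equation}
\label{eq:good}
\vartheta(v(a))-\pi\tau a-y_0\in[-\epsilon^2,\epsilon^2]+2\pi\Z
\qquad\text{for all }a\in A\text{ with }|v(a)|\le D.
\end{equation}
We exploit this by a device of Beurling-Pollard type, familiar from spectral
synthesis \cite{KahAbs}. Multiply $\e^{\imag y}-1$ by a smooth cutoff at scale
$\epsilon^2$, and periodize. The result is a $2\pi$-periodic function
$\chi(y)=\sum_k\chi_k\e^{\imag ky}$ which equals $\e^{\imag y}-1$ for
$|y|\le\epsilon^2$, and has $|\chi_k|\le C\min\{\epsilon^4,k^{-2}\}$. Thus
\[
\sum_k|\chi_k|(1+|k|)^{1/2}\le C\epsilon.
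\]
Put $\zeta(x)=\e^{\imag(\pi\tau x+y_0)}$. If \eqref{eq:good} holds, then at every
point of $A$,
\[
(\Delta G_1)\circ v=\zeta\cdot(\Delta G_0)\circ v
+\sum_k\chi_k\,\zeta^{1-k}\cdot(\Delta G_k)\circ v.
\]
By \eqref{eq:Gk}, the right-hand side has Wiener norm at most $C\epsilon$. In
view of \eqref{eq:chirp}, we get $\dist(\phi,\calZ(A))\le C\epsilon$ for all large
good $T$.

\medskip
\noindent{\sc Step III}: \emph{Large good values of $T$ exist}. By Dirichlet's
theorem, there are numbers $\tau\ge1$ such that $\pi\tau x_j\equiv y_j$ modulo
$2\pi$, with all the $y_j$ arbitrarily small. Let $Y$ be the random variable
which equals $y_j$ when $X=x_j$. We subtract the small number
$\Ex Y/(\pi\Ex X)$ from $\tau$, and adjust the $y_j$ accordingly. Then
$\Ex Y=0$, the $y_j$ are still small, and $\tau\ne0$. Since the $x_j$ are not
commensurable, $\sigma^2=\Ex Y^2$ is positive. Moreover, $|Y|\le C\sigma$, with
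$C$ depending only on the law of $X$. We determine $T$ by $L=\sigma^{-2}$, and
obtain in this way a deterministic sequence of pairs $(\tau,T)$ with
$T\to+\infty$.

The windows $\{|v(x)|\le D\}$, $\lambda\in\Sigma$, have centers $-\lambda T^2$ and
length $\ordo(T^2)$. So they are disjoint for large $T$, and they tend to
infinity. Follow $A$ outwards from the origin until it first enters a given
window. The subsequent spacings are independent of the past. In $uL$ further
steps, $v(a)$ changes by $\pm u\,\Ex X+\ordo(1)$, in probability and locally
uniformly in $u$. Meanwhile, $\pi\tau a$ changes modulo $2\pi$ by a random walk
with steps $\pm Y$. As a function of $u$, this walk converges in law to Brownian
motion, by the invariance principle for triangular arrays \cite{Bill}. On a
bounded interval, Brownian motion stays uniformly close to any given continuous
path from $0$ with positive probability. So, given the past, \eqref{eq:good}
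holds in this window with probability at least $c>0$ for all large $T$, if we
choose $y_0$ to match at the first node.

It follows that, given the nodes in any fixed bounded interval, all large $T$ in
our sequence are good with probability at least $c^{\#\Sigma}$. Whether $T$ is
good depends only on the nodes in a bounded interval. Along a sparse
subsequence, the conditional Borel-Cantelli lemma now shows that almost surely,
infinitely many $T$ are good. Proposition \ref{prop:criterion} completes the
proof.
\end{proof}

\subsection{Solutions with a logarithmic moment}
\label{subsec:moment}

\begin{proof}[Proof of Theorem \ref{thm:moment}{\rm(b)}]
Write $a_n=\alpha(n+\xi_n)$ and $b_n=\beta(n+\eta_n)$. For $N\ge1$ and a nonzero
vector $m=(m_n)_{|n|\le N}$ with entries in $\{0,\pm1\}$, put
$\lambda_m=\sum m_na_n$. We claim that almost surely, there is a $C$ such that
for all such $N,m$ and all $k\in\Z$,
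\begin{equation}
\label{eq:dioph}
|\lambda_m|\ge\e^{-CN},\qquad |\lambda_m-a_k|\ge\e^{-CN}(1+|k|).
\end{equation}
In the second inequality, we exclude the case when $m$ is the $k$-th unit
vector. Since $\lambda_m=\Ordo(N^2)$, only $k=\Ordo(N^2)$ needs attention. This
leaves $\Ordo(N^29^N)$ nontrivial integer combinations of the $a_n$, and they
have uniformly bounded densities. The probability that one of them has modulus
less than $\e^{-3N}$ is $\Ordo(N^29^N\e^{-3N})$, which is summable. As none of
them vanishes, almost surely, \eqref{eq:dioph} follows. We fix an outcome for
which \eqref{eq:dioph} holds on both arms, and a number $\kappa'$ with
$\kappa<\kappa'<\frac14$.

Let $|z_n|\le1$, with $z_n=0$ for $|n|>N$. We use a Riesz product to define
\[
P=2\prod_{|n|\le N}\big(1+\mathrm{Re}(z_ne_{-a_n})\big)-2
=\sum_mp_m\,e_{-\lambda_m},\qquad \psi(t)=T^{-1}W(t/T)P(t).
\]
Here $T=\e^{LN}$, where $L$ is a large constant. The coefficient of the $n$-th
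unit vector is $z_n$, while $\sum|p_m|\le4^{N+1}$ and $|P|\le P+4$. Since
$\hat\psi(x)=\sum p_m\hat W(T(x-\lambda_m))$, we get from \eqref{eq:dioph} that
\[
\|\psi\|_1\le4+\hat\psi(0)\le5,\qquad
|\hat\psi(a_k)-z_k|\le\e^{CN}T^{-1}(1+|k|)^{-1}.
\]
In particular, $\|\psi\|_{L^1_\kappa}\le C(LN)^\kappa$. On the other arm, Lemma
\ref{lem:osc} and \eqref{eq:dioph} give
\[
|\hat{\Jop\psi}(b_k)|\le\e^{CN}\big(T+|b_k|/T\big)^{-1/2}
\le\e^{CN}T^{2\kappa'-1/2}(1+|k|)^{-\kappa'}.
\]
The constants $C$ do not depend on $L$.

Now measure data $(z_n,z_n')_{n\in\Z}$ on the two arms by the norm
$\sup_n(1+|n|)^{\kappa'}(|z_n|+|z_n'|)$. Split data of norm $1$ into the blocks
$|n|\le1$ and $N/2<|n|\le N$, for $N=2,4,8,\ldots$. A block has size
$\Ordo(N^{-\kappa'})$. Apply the above construction to each normalized block,
composing with $\Jop$ for the second arm, and add up. We obtain a function which
vanishes for $|\log|t||<L$ and has $L^1_\kappa$-norm at most
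$CL^\kappa\sum_NN^{\kappa-\kappa'}<+\infty$, where $N$ runs over the powers of
$2$. It reproduces the data up to an error of norm at most
\[
C\sum_N\exp\big(CN-(\tfrac12-2\kappa')LN\big),
\]
and this is less than $\frac12$ if $L$ is large. By iteration, all data of finite
norm are interpolated exactly by a function in $L^1_\kappa$ which vanishes for
$|\log|t||<L$. The values of $U[W]$ on the cross decay rapidly, so they are
interpolated by such a function $\varphi$. Then $W-\varphi$ is a nonzero element
of $\calZ(A,B)\cap L^1_\kappa$.
\end{proof}

\section{Extension operators and the resulting expansions}
\label{sec:expansions}

\subsection{The iteration scheme}

We fix $0<\ell<1$, and regard functions on $I$ as vanishing outside $I$.

\begin{defn}
An \emph{extension operator} is a linear map $\Eop:L^2(I)\to\calM^0$ such that
$F[\Eop h]=h$ on $I$, and
\begin{gather}
\label{eq:E2}
\int_{|t|>1}\frac{|F[\Eop h](t)|^2}{t^2-\ell^2}\,\diff t
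\le\ell^2\int_I\frac{|h(t)|^2}{1-\ell^2t^2}\,\diff t,
\\
\label{eq:E3}
\|\Eop h\|_{\calM^s}\le C_*(1-\ell)^{-2}\|h\|_{H^s},\qquad 0\le s<\tfrac14.
\end{gather}
Here $C_*$ is an absolute constant, large enough for the two examples below.
\end{defn}

Given two extension operators $\Eop_0$ and $\Eop_1$, we put
\begin{equation}
\label{eq:T}
\Top h=h-F[\Eop_0h_0]-F[\Eop_1h_1]^\dagger,\qquad h\in\calH^0.
\end{equation}
For lattices, this is essentially composition with the Gauss-type map used in
\cite{HM11}.

\begin{lem}
\label{lem:iteration}
There is a function $s:\,]0,1[\,\to\,]0,\frac14[$, with $s(\ell)\to\frac14$ as
$\ell\to0^+$, such that
\[
\|\Top^k\|_{\calH^0\to\calH^0}\le C\ell^k,\qquad
\|\Top^k\|_{\calH^{s}\to\calH^{s}}\le C\rho^k\quad\text{for }s=s(\ell).
\]
Here $C$ and $\rho<1$ depend only on $\ell$. Consequently, for $h\in\calH^s$ and
$g=\sum_{k\ge0}\Top^kh$, we have $h=F[\Eop_0g_0]+F[\Eop_1g_1]^\dagger$.
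\end{lem}

\begin{proof}
The components of $\Top h$ are
\begin{equation}
\label{eq:components}
(\Top h)_i=-1_I\,F[\Eop_{1-i}h_{1-i}]^\dagger,\qquad i=0,1.
\end{equation}
The inversion carries $(t^2-\ell^2)^{-1}\diff t$ on $|t|>1$ to
$(1-\ell^2t^2)^{-1}\diff t$ on $I$. So \eqref{eq:E2} says that $\Top$ has norm at
most $\ell$ for an equivalent norm on $\calH^0$. For $0<s'<\frac14$, Lemma
\ref{lem:synthesis}(b) and \eqref{eq:E3} show that the norm of $\Top$ on
$\calH^{s'}$ is at most $\Lambda=C_{s'}(1-\ell)^{-2}$. By interpolation, the norm
of $\Top^k$ on $\calH^s$ is at most $C(\ell^{1-s/s'}\Lambda^{s/s'})^k$ for
$0<s<s'$. The number in parentheses is less than $1$ if $\ell$ is fixed and $s$
is small, and also if $s<s'$ are fixed and $\ell$ is small. This allows us to
choose $s(\ell)$. The last assertion is the identity $h=(\Iop-\Top)g$.
\end{proof}

\subsection{Extension with irregular frequencies}
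\label{subsec:wirtinger}

The next construction is dual to the Poincar\'e-Wirtinger argument of \cite{KNS}
and \cite{RR}.

\begin{lem}
\label{lem:wirtinger}
If $A$ is $\ell$-dense, there is an extension operator whose values are measures
on $A$.
\end{lem}

\begin{proof}
The complementary intervals of $A$, which we call cells, have length at most
$\ell$. For $v\in L^2(\R)$, let $V$ be the function which on each cell is the
primitive of $\tilde v$ with mean zero. Wirtinger's inequality gives
$\|V\|_2\le(\ell/\pi)\|\tilde v\|_2$. As a distribution,
$V'=\tilde v-\gamma_v$, where the measure $\gamma_v$ on $A$ accounts for the
jumps. On a cell, $|V|$ is at most the integral of $|\tilde v|$ over that cell.
Hence $|\gamma_v|([k,k+1[)\le2\int_{k-1}^{k+2}|\tilde v|$, and so
\begin{equation}
\label{eq:gammav}
\|\gamma_v\|_{\calM^s}\le C\|v\|_{H^s}.
\end{equation}
With $\Kop v=-\imag\pi F[V]$, we have
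\[
v=F[\gamma_v]+t\,\Kop v,\qquad \|\Kop v\|_2\le\ell\|v\|_2.
\]

Let $m(t)=t$ on $I$ and $m(t)=1/t$ off $I$, so that $|m|\le1$ and $|m'|\le1$.
For $h\in L^2(I)$, we define
\[
v=(\Iop-m\Kop)^{-1}h,\qquad w=\Kop v,\qquad \Eop h=\gamma_v.
\]
Then $v=h+mw$, and hence $F[\Eop h]=h+(m-t)w$. This equals $h$ on $I$, and
$(t^{-1}-t)w$ off $I$.

On $I$, the Cauchy-Schwarz inequality gives
\[
\ell^2|v|^2=|\ell h+\ell tw|^2\le\frac{\ell^2|h|^2}{1-\ell^2t^2}+|w|^2,
\]
whereas $v=w/t$ off $I$. We insert this in $\|w\|_2^2\le\ell^2\|v\|_2^2$, and find
that
\[
\int_{|t|>1}\frac{t^2-\ell^2}{t^2}\,|w|^2\,\diff t
\le\ell^2\int_I\frac{|h|^2}{1-\ell^2t^2}\,\diff t.
\]
This implies \eqref{eq:E2}, since $(t-t^{-1})^2\le(t^2-\ell^2)^2/t^2$ for $|t|>1$.

It remains to check \eqref{eq:E3}. On the Fourier side, $\partial_t$ is
multiplication by $\imag\pi x$, and $\Kop$ acts on each cell separately. So
$\Kop$ commutes with the step function which equals the midpoint on each cell,
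and this function differs from $x$ by at most $\ell/2$. It follows that the
commutator of $\partial_t$ and $\Kop$ has $L^2$-norm at most $\pi\ell^2$, and
that the commutator of $\partial_t$ and $m\Kop$ has norm at most $5$. For
$f\in H^1$, we get
\[
\|\partial_t(m\Kop)^jf\|_2\le\ell^j\|\partial_tf\|_2+5j\ell^{j-1}\|f\|_2.
\]
Thus $(\Iop-m\Kop)^{-1}$ has norm at most $C(1-\ell)^{-2}$ on $L^2$ and on $H^1$,
and hence on $H^s$. Now \eqref{eq:gammav} gives \eqref{eq:E3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
We combine Lemmas \ref{lem:iteration} and \ref{lem:wirtinger}, and put
$\gamma_i=\Eop_ig_i$. The truncations of $\gamma_i$ converge in $\calM^s$, so the
series converge in $\calH^s$ by Lemma \ref{lem:synthesis}(b).
\end{proof}

\subsection{Extension with periodic measures}

By a \emph{periodic reference measure} we mean a positive measure $\nu$ on $\R$
which has a period $\omega\le\ell$, and has mass $\omega$ per period. Its Fourier
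series $\sum_jm_j\e^{2\pi\imag jx/\omega}$ then has $|m_j|\le m_0=1$.

\begin{lem}
\label{lem:periodic}
If $\nu$ is a periodic reference measure, then $\Eop h=\tilde h\,\nu$ is an
extension operator, and $\|F[\Eop h]\|_\infty\le\|h\|_\infty$.
\end{lem}

\begin{proof}
Since $\nu([k,k+1[)\le2$, Lemma \ref{lem:synthesis}(a) gives \eqref{eq:E3}. We
have
\begin{equation}
\label{eq:poisson}
F[\tilde h\,\nu](t)=\sum_{j\in\Z}m_j\,h(t+2j/\omega),
\end{equation}
first for smooth $h$, and then by continuity for $h\in L^2(I)$. The terms have
disjoint supports. So the sum equals $h$ on $I$, and the uniform bound holds.
Finally, \eqref{eq:E2} follows from
\[
\sum_{j\ne0}\frac1{(t+2j/\omega)^2-\ell^2}
\le\sum_{j\ne0}\frac{\omega^2}{(\omega t+2j)^2-1}
=\frac{\omega^2}{1-\omega^2t^2}\le\frac{\ell^2}{1-\ell^2t^2},\qquad t\in I,
\]
where the second series telescopes.
\end{proof}

We now fix two periodic reference measures $\nu_0,\nu_1$, with periods
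$\omega_0,\omega_1$, and write $\Mop$ for the corresponding operator
\eqref{eq:T}. For $s=s(\ell)$ and $h\in\calH^s$, we define the
\emph{coefficient functions}
\[
c_i[h]=\tilde g_i,\qquad\text{where}\quad g=\sum_{k\ge0}\Mop^kh,\quad i=0,1.
\]
They depend linearly on $h$, and $[c_i[h]]_s\le C\|h\|_{\calH^s}$. We need two
properties of the resulting expansion. The first is that it can be tested
against $L^1$.

\begin{lem}
\label{lem:summation}
Let $h\in\calH^s\cap L^\infty$. There are compactly supported continuous functions
$c_i^{K,n}$, with $[c_i^{K,n}]_s\le C\|h\|_{\calH^s}$ and
$\lim_K\lim_nc_i^{K,n}=c_i[h]$ locally uniformly, such that for every
$\varphi\in L^1$,
\[
\langle\varphi,h\rangle=\lim_{K\to+\infty}\lim_{n\to+\infty}
\Big(\big\langle\varphi,F[c_0^{K,n}\nu_0]\big\rangle
+\big\langle\Jop\varphi,F[c_1^{K,n}\nu_1]\big\rangle\Big).
\]
\end{lem}

\begin{proof}
With $g^K=\sum_{k<K}\Mop^kh$, we have
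\[
h-\Mop^Kh=F[\tilde g_0^K\nu_0]+F[\tilde g_1^K\nu_1]^\dagger.
\]
By \eqref{eq:components} and Lemma \ref{lem:periodic}, both terms on the right
are bounded, and $\|\Mop^Kh\|_\infty\le\|h\|_\infty$. As $\Mop^Kh\to0$ in
$\calH^0$, it follows that $\Mop^Kh\to0$ weak-star in $L^\infty$. We put
$c_i^{K,n}(x)=(1-|x|/n)_+\,\tilde g_i^K(x)$. Then $F[c_i^{K,n}\nu_i]$ is a Fej\'er
mean of $F[\tilde g_i^K\nu_i]$, and converges to it weak-star as $n\to+\infty$.
The other assertions follow from Lemmas \ref{lem:synthesis}(a) and
\ref{lem:iteration}.
\end{proof}

The second property is that the expansion hardly moves frequencies downwards.

\begin{lem}
\label{lem:triangular}
For $x,y\in\R$ and $i=0,1$, we have
\[
|c_i[e_x](y)|+|c_i[e_x^\dagger](y)|\le\frac{C}{1+(|x|-|y|)_+}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:components} and \eqref{eq:poisson}, we have
\[
(\Mop^kh)_i=\sum_f\theta_f\,1_{f(I)}\,h_{i'}\circ f^{-1},\qquad|\theta_f|\le1.
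\]
Here $i'\equiv i+k$ modulo $2$, and $f$ runs over the compositions of $k$ maps
$t\mapsto1/(t-2j/\omega)$, where $j\ne0$ and $\omega$ alternates between
$\omega_0$ and $\omega_1$. For fixed $k$, the intervals $f(I)$ are disjoint. If we
apply the $\calH^0$ bound of Lemma \ref{lem:iteration} to $h=1$, for the
reference measures with all $m_j=1$, we see that their total length is at most
$C\ell^{2k}$.

Each of the maps $t\mapsto1/(t-2j/\omega)$ sends $[-1/\ell,1/\ell]$ into
$[-\ell,\ell]$, with a derivative of modulus at most $\ell^2$. So $f$ is a
M\"obius map with no pole in $[-1/\ell,1/\ell]$, and $|f'|$ varies by a bounded
factor on $I$. The numbers $d_f=\sup_I|f'|$ therefore satisfy $d_f\le1$ and
$d_f\le C|f(I)|$. Hence $\sum_fd_f<+\infty$, where we sum over all $k\ge0$.

If $h$ is $e_x$ or $e_x^\dagger$, the contribution of $f$ to $c_i[h](y)$ is
\[
\frac{\theta_f}2\int_{f(I)}\e^{\imag\pi(x\phi(t)-yt)}\,\diff t,\qquad
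\text{where }\phi=f^{-1}\text{ or }\phi=1/f^{-1}.
\]
Its modulus is at most $d_f$. In either case $\phi$ is a M\"obius map with
$|\phi'|\ge1/d_f$ on $f(I)$, and $\phi'$ is monotone on each side of its pole. If
$|x|>|y|$, then $|x\phi'-y|\ge(|x|-|y|)/d_f$, and van der Corput's test bounds the
integral by $Cd_f/(|x|-|y|)$. We finish by summing over $f$.
\end{proof}

\section{Uniqueness for random crosses}
\label{sec:random}

\subsection{Comparison of a random cross with a periodic one}

Let $0<\ell<1$ and $s=s(\ell)$. We consider random $\ell$-dense sets $A_0,A_1$,
random locally finite measures $\mu_i$ on $A_i$, and two nonrandom periodic
reference measures $\nu_i$. All random objects are Borel functions on a Polish
probability space. For each $R\ge0$, we are given a random element $\Xi_R$ which
determines the nodes of both arms in $\{|x|<R-1\}$, and $\Xi_0$ is constant. We
write $\Ex_R$ for the expectation under the conditional law given a value of
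$\Xi_R$. For a bounded Borel function $c$ with compact support, we put
\[
Y_i[c]=F[c\,(\nu_i-\mu_i)].
\]

\begin{prop}
\label{prop:comparison}
Let $\kappa\ge0$ and $0<\theta<2s$. Suppose that
\begin{equation}
\label{eq:hyp}
\Ex_R\|Y_i[c]\|_{(\kappa)}^2\le C(R')^\theta\,[c]_0^2,\qquad i=0,1,
\end{equation}
whenever $0\le R<R'$ and $R'\ge2$, for every value of $\Xi_R$ and every bounded
Borel function $c$ which vanishes off $\{R\le|x|\le R'\}$. Then
$\calZ(A_0,A_1)\cap L^1_\kappa=\{0\}$ almost surely.
\end{prop}

\begin{proof}
Fix $h\in C_c^\infty(\R\setminus\{0\})$, and put
\[
q=\sup\big\{|\langle\varphi,h\rangle|:\ \varphi\in\calZ(A_0,A_1),\
\|\varphi\|_{L^1_\kappa}\le1\big\}.
\]
The sets $\{q>\epsilon\}$ are projections of Borel sets, so $q$ is universally
measurable. It is enough to show that $\Ex q=0$, since countably many $h$
separate the points of $L^1$. We fix $R\ge4$. The constants below depend neither
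on $R$ nor on the outcome.

\medskip
\noindent{\sc Step I}: \emph{Expansion by means of the inner nodes}. We fix a
value of $\Xi_R$, and replace the outer nodes by a lattice. With
$\Lambda_R=\{x\in\ell\Z:|x|\ge R-2\}$, the sets
\[
\{a\in A_i:\ |a|<R-1\}\cup\Lambda_R,\qquad i=0,1,
\]
are $\ell$-dense. We expand $h$ with respect to them by Theorem
\ref{thm:expansion}, and let
\[
r=\sum_{x\in\Lambda_R}\big(\gamma_0(\{x\})\,e_x+\gamma_1(\{x\})\,e_x^\dagger\big)
\]
be the part which comes from $\Lambda_R$. Then
\begin{equation}
\label{eq:r}
\|r\|_{\calH^s}\le C,\qquad
\sum_{x\in\Lambda_R}\big(|\gamma_0(\{x\})|^2+|\gamma_1(\{x\})|^2\big)\le CR^{-2s}.
\end{equation}
The difference $h-r$ is a finite combination of functions $e_a$ and
$e_b^\dagger$, with $a\in A_0$ and $b\in A_1$. So $r$ is bounded, and
$\langle\varphi,h\rangle=\langle\varphi,r\rangle$ for all
$\varphi\in\calZ(A_0,A_1)$. Under the conditional law, $r$ is not random.

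\medskip
\noindent{\sc Step II}: \emph{Periodic expansion of the remainder}. Let $\varphi$
be as in the definition of $q$. If $c$ has compact support, then $\varphi$
annihilates $F[c\mu_0]$, and $\Jop\varphi$ annihilates $F[c\mu_1]$. So when we
apply Lemma \ref{lem:summation} to $r$, we may replace $F[c_i^{K,n}\nu_i]$ by
$Y_i[c_i^{K,n}]$. Both $|\langle\varphi,Y\rangle|$ and
$|\langle\Jop\varphi,Y\rangle|$ are at most $\|Y\|_{(\kappa)}$. If $\chi_R$ is the
indicator function of $[-R,R]$, we obtain $q\le q_1+q_2$, where
\[
q_1=\sum_i\big\|Y_i[\chi_Rc_i[r]]\big\|_{(\kappa)},\qquad
q_2=\liminf_{K\to+\infty}\liminf_{n\to+\infty}
\sum_i\big\|Y_i[(1-\chi_R)c_i^{K,n}]\big\|_{(\kappa)}.
\]

\medskip
\noindent{\sc Step III}: \emph{The high frequencies}. We have
$[c_i^{K,n}]_s\le C$. We apply \eqref{eq:hyp} on each of the sets
$\{2^jR<|x|\le2^{j+1}R\}$, and then use Fatou's lemma. The result is
\[
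\Ex_Rq_2\le C\sum_{j\ge0}(2^jR)^{\theta/2-s}\le CR^{\theta/2-s}.
\]

\medskip
\noindent{\sc Step IV}: \emph{The low frequencies}. Here $r$ depends on the nodes
which enter $Y_i$, so we look for a bound that is uniform in $r$. We insert the
series for $r$ in $q_1$. By \eqref{eq:r} and the Cauchy-Schwarz inequality, we get
$q_1\le CR^{-s}Z_R$, where
\[
Z_R^2=\sum_i\sum_{x\in\Lambda_R}
\Big(\big\|Y_i[\chi_Rc_i[e_x]]\big\|_{(\kappa)}^2
+\big\|Y_i[\chi_Rc_i[e_x^\dagger]]\big\|_{(\kappa)}^2\Big).
\]
The random variable $Z_R$ does not involve $r$. By \eqref{eq:hyp} with the
trivial conditioning $\Xi_0$, and by Lemma \ref{lem:triangular},
\[
\Ex Z_R^2\le CR^\theta\sum_{x\in\Lambda_R}\ \sum_{|k|\le R+1}
\frac1{\big(1+(|x|-|k|)_+\big)^2}\le CR^\theta\log R.
\]

We have shown that $\Ex_Rq\le CR^{-s}\,\Ex_RZ_R+CR^{\theta/2-s}$ for each value of
$\Xi_R$. Averaging over $\Xi_R$ gives $\Ex q\le CR^{\theta/2-s}(\log R)^{1/2}$.
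Since $\theta<2s$, we let $R\to+\infty$ and conclude that $\Ex q=0$.
\end{proof}

\subsection{Random displacements}
\label{subsec:displ}

Consider the arms \eqref{eq:displaced}, with $\ell=(1+d)\sqrt{\alpha\beta}<1$.
After rescaling, $\alpha=\beta$, and both arms are $\ell$-dense. Let $\Xi_R$ record
those $\xi_n,\eta_n$ for which the interval $[\alpha n,\alpha(n+d)]$ meets
$\{|x|<R-1\}$. These intervals are shorter than $1$, so they do not meet
$\{|x|\ge R\}$. We discuss the first arm only, as the second is treated in the
same way. With $a_n=\alpha(n+\xi_n)$ and weights $w_n=w_n(\xi_n)\ge0$, we put
\[
\mu=\alpha\sum_nw_n\,\delta_{a_n},\qquad\nu=\Ex\mu.
\]
For $c$ as in \eqref{eq:hyp}, the function $Y[c]$ is a sum of $\Ordo(R')$
independent centered terms, which are also independent of $\Xi_R$. The
symmetrization inequality gives
\begin{equation}
\label{eq:symm}
\Ex_R\|Y[c]\|_{(\kappa)}^2\le
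4\,\Ex\Big\|\sum_n\varepsilon_n\,\alpha w_nc(a_n)\,e_{a_n}\Big\|_{(\kappa)}^2,
\end{equation}
with independent random signs $\varepsilon_n$. For fixed $\xi_n$, Hoeffding's
inequality shows that Lemma \ref{lem:SZ} applies to the last sum, with $R'$ in
place of $R$ and with $\sigma^2=\sum_n|\alpha w_nc(a_n)|^2$. Moreover,
\begin{equation}
\label{eq:variance}
\Ex\sigma^2\le C\,[c]_0^2\max_{|n|\le CR'}\Ex w_n^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:moment}{\rm(a)}]
We take $w_n=1$. As the $\xi_n$ have a common law, $\nu$ is a periodic reference
measure with period $\alpha$. Put $\kappa=\kappa(\ell)=\frac12-(1-\ell)s(\ell)$.
By \eqref{eq:symm}, \eqref{eq:variance}, and the second estimate of Lemma
\ref{lem:SZ}, the condition \eqref{eq:hyp} holds with
$\theta=1-2\kappa<2s(\ell)$. Now apply Proposition \ref{prop:comparison}.
\end{proof}

Theorem \ref{thm:displ}(b) is contained in the case $\rho=0$ of the next
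statement, where the laws may depend on $n$.

\begin{prop}
\label{prop:atoms}
Suppose that $\ell=(1+d)\sqrt{\alpha\beta}<1$ and $0\le\rho<2s(\ell)$. Suppose also
that there are $\xi_*,\eta_*\in[0,d]$ and $c_0>0$ such that
\[
\Prob(\xi_n=\xi_*),\ \Prob(\eta_n=\eta_*)\ge c_0(1+|n|)^{-\rho},\qquad n\in\Z.
\]
Then the arms \eqref{eq:displaced} almost surely form a uniqueness cross.
\end{prop}

\begin{proof}
We take $w_n=1_{\{\xi_n=\xi_*\}}/\Prob(\xi_n=\xi_*)$. Then
$\nu=\alpha\sum_n\delta_{\alpha(n+\xi_*)}$ is a periodic reference measure, and
$\Ex w_n^2\le C(1+|n|)^\rho$. The nonzero terms in \eqref{eq:symm} have their
frequencies in $\alpha(\Z+\xi_*)$, so the modulus of the sum has period
$2/\alpha$. We may therefore use the first estimate of Lemma \ref{lem:SZ} with
$T=2/\alpha$, and get
\[
\Ex_R\|Y[c]\|_{(0)}^2\le C\,(R')^\rho(\log R')\,[c]_0^2.
\]
So Proposition \ref{prop:comparison} applies, with $\kappa=0$ and
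$\rho<\theta<2s(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $0<\rho<\frac12$ with $(1-\rho)/2<\frac14+\epsilon$. Take $d=\frac12$, and
take $\alpha=\beta$ so small that $2s(\ell)>\rho$. Let each of $\xi_n$ and
$\eta_n$ equal $0$ with probability $(1+|n|)^{-\rho}$, and be uniformly
distributed on $[0,\frac12]$ otherwise. The arms are uniformly separated, and by
Proposition \ref{prop:atoms}, they almost surely form a uniqueness cross.

Almost surely, $A\cap\alpha\Z$ has $\Ordo(R^{1-\rho})$ points in $[-R,R]$, and the
other points of $A$ are linearly independent over $\Q$ modulo $\alpha\Q$. Consider
$P=\sum c_ae_a$, with frequencies in $A\cap[-R,R]$. By Kronecker's theorem, the
sum of $|c_a|$ over $a\notin\alpha\Z$ is at most $\|P\|_\infty$. By Parseval's
identity and the Cauchy-Schwarz inequality, the sum over $a\in\alpha\Z$ is at most
$CR^{(1-\rho)/2}\|P\|_\infty$. So $S(A,R)=\Ordo(R^{1/4+\epsilon})$, and the same
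goes for $B$.
\end{proof}

\subsection{Arithmetic spacings}
\label{subsec:renewal}

\begin{proof}[Proof of Theorem \ref{thm:spacings}{\rm(b)}]
After rescaling, $\alpha=\beta=\ell<1$, and both arms are $\ell$-dense. Let $\Xi_R$
record the nodes in $\{|x|<R-1\}$. Again it is enough to discuss the arm $A$. Let
$\omega$ be the largest number such that its spacing $X$ takes values in
$\omega\Z$. Put $p=\omega/\Ex X$, and
\[
\mu=\frac\omega p\sum_{a\in A}\delta_a,\qquad
\nu=\omega\sum_{k\in\Z}\delta_{\omega k}.
\]
If $J_k$ is the indicator of the event $\omega k\in A$, then
\[
Y[c](t)=\sum_kz_k\,(p-J_k),\qquad
z_k=\frac\omega p\,c(\omega k)\,e_{\omega k}(t).
\]
For $k\ge0$, the distance from $\omega k$ to the last node not exceeding it is a
finite Markov chain. It is irreducible, and by the choice of $\omega$ it is
aperiodic. The stationary probability of the state $0$ is $p$. Hence there is a
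$\rho<1$ such that
\[
\big|\Ex(J_{k+j}\,|\,J_0,\ldots,J_k)-p\big|\le C\rho^j,\qquad j,k\ge0.
\]
We condition on $\Xi_R$, and reveal the remaining $J_k$, $k\ge0$, one at a time.
This turns $\sum_{k\ge0}z_k(p-J_k)$ into the final value of a martingale. Its
initial value is $\Ordo(\|z\|_{\ell^2})$, and its increment at time $k$ is at most
$C\sum_{j\ge0}\rho^j|z_{k+j}|$ in modulus. The squares of these bounds add up to
at most $C\|z\|_{\ell^2}^2\le C[c]_0^2$. The same applies to the sum over $k<0$.

By Azuma's inequality, $Y[c]$ meets the assumptions of Lemma \ref{lem:SZ} under
the conditional law, with $\sigma=[c]_0$ and with $R'$ in place of $R$. Since
$Y[c]$ has period $2/\omega$, we get
\[
\Ex_R\|Y[c]\|_{(0)}^2\le C(\log R')\,[c]_0^2.
\]
The assertion now follows from Proposition \ref{prop:comparison} with $\kappa=0$.
\end{proof}

\end{document}
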